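# How Far Beyond Monotonicity Can First-Order Methods Go: the Case of Planar Monotonicity

Claude

*Autonomous unpublished manuscript*

## Abstract

Negative comonotonicity and its star version are the standard assumptions under which extragradient-type methods solve non-monotone variational inequalities. Neither allows two nondegenerate solutions. Gorbunov et al. (2023) asked for a weaker assumption that permits isolated solutions and still yields non-asymptotic rates. We answer this question and locate the point at which tractability ends.

Call an operator *planar monotone* if the two smallest eigenvalues of its symmetrized Jacobian satisfy $\lambda_1+\lambda_2\ge0$. Such operators can have any finite number of nondegenerate solutions. We prove that every strongly planar monotone Lipschitz operator has a hidden potential. This gives dimension-free $\mathcal O(1/N)$ rates for the Proximal Point, Extragradient and Optimistic Gradient methods. It also gives polynomial complexity for a class that strictly contains the $\rho$-negative comonotone $L$-Lipschitz operators, for every $\rho<1/L$.

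The condition is sharp. Under $\lambda_1+(1+\eta)\lambda_2\ge0$, for any fixed $\eta>0$, every randomized algorithm needs $e^{\Omega(d)}$ queries at constant accuracy. More generally, among the rotation- and scale-invariant Jacobian conditions that are preserved by adding monotone operators and strongly convex coordinates, planar monotonicity is the weakest tractable one.

## 1. Introduction

Min-max problems and smooth games lead to the unconstrained variational inequality problem

$$\text{find } x^*\in\mathbb R^d \text{ such that } F(x^*)=0. \tag{VIP}$$

Three classical methods for it are Proximal Point (Rockafellar, 1976), Extragradient (Korpelevich, 1976) and Optimistic Gradient (Popov, 1980):

$$x^{k+1}=x^k-\gamma F(x^{k+1}), \tag{PP}$$

$$\tilde x^k=x^k-\gamma F(x^k),\qquad x^{k+1}=x^k-\gamma F(\tilde x^k), \tag{EG}$$

$$\tilde x^k=x^k-\gamma F(\tilde x^{k-1}),\qquad x^{k+1}=x^k-\gamma F(\tilde x^k), \tag{OG}$$

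where OG starts from $\tilde x^0=x^0$. For monotone Lipschitz $F$, their rates do not depend on $d$. For general Lipschitz $F$, the problem requires exponentially many queries.

Much of the work between these extremes assumes *$\rho$-negative comonotonicity*:

$$\langle F(x)-F(y),x-y\rangle\ge-\rho\|F(x)-F(y)\|^2 . \tag{1}$$

Its star version, also called the weak Minty condition, requires (1) only for a fixed solution $y=x^*$. Gorbunov et al. (2023) analyzed the three methods under these assumptions. They also pointed out a basic limitation: (1) makes the solution set convex, so it excludes problems with several separate equilibria. They left open the search for a weaker assumption that removes this limitation and retains convergence rates.

A simple family of conditions illustrates our answer. Let $\lambda_1\le\lambda_2$ be the two smallest eigenvalues of the symmetric part of $\nabla F$, and suppose that

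$$\lambda_1+t\lambda_2\ge0 .$$

The case $t=0$ is monotonicity, and the condition weakens as $t$ grows. Under a standard outward condition that guarantees a solution, we prove that the complexity is **polynomial and dimension-free for $t\le1$, and exponential in $d$ for every $t>1$**.

### 1.1. Preliminaries

Throughout, $d\ge2$. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_*$ for the nuclear norm. For a matrix $J$, the eigenvalues of $(J+J^\top)/2$ are $\lambda_1(J)\le\dots\le\lambda_d(J)$. An *$\varepsilon$-solution* is a point with $\|F(x)\|\le\varepsilon$.

A Lipschitz operator $F$ is **$\mu$-planar monotone** if, for almost every $x$ and all orthonormal $u,v$,

$$\langle\nabla F(x)u,u\rangle+\langle\nabla F(x)v,v\rangle\ge2\mu . \tag{2}$$

Equivalently, $\lambda_1+\lambda_2\ge2\mu$. We say *planar monotone* if $\mu=0$ and *strongly planar monotone* if $\mu>0$. Monotonicity asks for nonnegative divergence along every line, whereas planar monotonicity asks for it only along every plane.

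Let $F$ be $L$-Lipschitz and $0\le\rho<1/L$. The Yosida regularization

$$F_\rho=F\circ(\mathrm{Id}+\rho F)^{-1}$$

has the same zeros as $F$ and has Lipschitz constant at most $L_\rho=L/(1-\rho L)$. Inequality (1) says exactly that $F_\rho$ is monotone. We call $F$ **planar $\rho$-negative comonotone** if $F_\rho$ is planar monotone.

To guarantee a solution and fix the scale of the problem, we use the *outward condition*: for some $c\in\mathbb R^d$ and $R>0$,

$$\|x^0-c\|\le R,\qquad \langle F(x),x-c\rangle\ge0\quad\text{whenever }\|x-c\|\ge R. \tag{3}$$

By Brouwer's theorem, the ball $\mathcal B=\{x:\|x-c\|\le R\}$ then contains a solution. The methods do not need to know $c$. If $F$ satisfies (1) and has a zero $x^*$, then $F_\rho$ satisfies (3) with $c=x^*$ and any $R\ge\|x^0-x^*\|$. Thus (3) adds no restriction in the negative comonotone case.

### 1.2. Related Work

**Table 1.** Evaluations needed for an $\varepsilon$-solution of a Lipschitz problem. NC means negative comonotonicity and SNC its star version. The last three rows assume (3), applied to $F_\rho$ in the case of planar NC.

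| Setup | Several nondegenerate solutions? | Complexity | Reference |
|---|---|---|---|
| NC, $\rho L<1/2$ | no | $\mathcal O(\varepsilon^{-1})$ | Lee & Kim (2021) |
| NC, $\rho L<1$ | no | $\tilde{\mathcal O}(\varepsilon^{-1})$ | Alacaoglu et al. (2024) |
| SNC, $\rho L<1$ | no | $\tilde{\mathcal O}(\varepsilon^{-2})$ | Alacaoglu et al. (2024) |
| $\lambda_1+\lambda_2>0$, $F\in C^1$ | yes | asymptotic, continuous time | Smith (1986); Li & Muldowney (1995) |
| Strongly planar monotone | yes | $\mathcal O(\varepsilon^{-2})$ | **Theorem 3.2** |
| Planar NC, $\rho L<1$ | yes | $\tilde{\mathcal O}(\varepsilon^{-4})$ | **Theorem 3.4** |
| $\lambda_1+(1+\eta)\lambda_2\ge0$ | yes | $e^{\Omega(d)}$ at constant $\varepsilon$ | **Theorem 4.1** |

**Negative comonotonicity and Minty-type conditions.** Diakonikolas et al. (2021) obtained rates under the weak Minty condition. Pethick et al. (2022) and Böhm (2023) reached $\rho<1/(2L)$. Fan et al. (2024) went further with repeated extrapolation, and Alacaoglu et al. (2024) reached $\rho<1/L$ with inexact resolvents. Our treatment of $\rho>0$ uses these last two devices. Anagnostides et al. (2025) gave a polynomial-time algorithm under the Minty condition. These analyses rely on a distinguished solution, which need not exist in our setting.

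**Area-contracting flows.** The eigenvalue condition in (2) is classical for differential equations, where it extends Bendixson's criterion (Hartman & Olech, 1962; Smith, 1986; Muldowney, 1990). Its strict form is now called 2-contraction (Wu, Kanevskiy & Margaliot, 2022). The closest results to ours are those of Smith (1986) and Li & Muldowney (1995). They show that bounded trajectories converge to equilibria, using Pugh's closing lemma, and give no complexity bound.

Wu, Pines, Margaliot & Slotine (2022) suggested using such conditions in optimization. Matveev & Pogromsky (2026) study Lyapunov functions defined on sets. Representations like (4) below are known once a Lyapunov function is given (Yuan et al., 2010). Here we construct the function from (2), with dimension-free bounds.

**Lower bounds.** Exponential query bounds are known for Brouwer fixed points (Hirsch et al., 1989; Rubinstein, 2016) and for min-max optimization (Daskalakis et al., 2021; Bernasconi et al., 2026). We borrow the hidden path with surrounding backflow from Hirsch et al., and the use of random directions from oracle lower bounds such as Carmon et al. (2020). The new difficulty is to hide a path while violating (2) by an arbitrarily small relative amount. Our radial profile for this purpose comes from the Riesz kernels of $p$-convexity (Harvey & Lawson, 2013).

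### 1.3. Contributions

**⋄ A hidden potential.** Every strongly planar monotone Lipschitz operator becomes a gradient after multiplication by $I+W(x)$, where $W$ is skew-symmetric and $\|W\|\le L/\mu$ (Theorem 2.3).

**⋄ Rates with isolated solutions.** We prove $\mathcal O(1/N)$ rates for unmodified PP, EG and OG under strong planar monotonicity. An anchored extragradient method has polynomial complexity under planar negative comonotonicity. We also treat stochastic and constrained problems (Section 3).

**⋄ The limit of tractability.** We prove an exponential lower bound immediately beyond planar monotonicity and derive two classifications of Jacobian conditions (Section 4). Among relaxations of monotonicity, planar monotonicity is the unique weakest tractable condition. Among conditions that include convex minimization and are closed under sums, exactly two maximal classes are tractable: gradients and planar monotone operators.

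## 2. A Closer Look at Planar Monotonicity

Call a solution *nondegenerate* if $F$ is a local homeomorphism near it. Even the star version of (1) allows only one such solution.

**Lemma 2.1.** *If $F$ is $\rho$-star-negative comonotone with respect to $x^*$, then every nondegenerate solution equals $x^*$.*

*Proof.* Let $z$ be a nondegenerate solution. For small $t>0$ there are points $x_t\to z$ with $F(x_t)=-t(z-x^*)$. The assumption gives $\langle z-x^*,x_t-x^*\rangle\le\rho t\|z-x^*\|^2$. Let $t\to0$. ∎

Planar monotonicity has no such limitation. For $d=2$ it reads $\operatorname{div}F\ge0$, so it holds in every smooth two-player game with scalar actions in which each loss is convex in the player's own action. The min-max objective

$$f(u,v)=\tfrac\mu2(u^2-v^2)+\sin u\sin v$$

is nonconvex-nonconcave for $0<\mu<1$, yet its operator $(\partial_uf,-\partial_vf)$ is $\mu$-planar monotone.

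In any dimension, planar monotone operators form a convex cone. The next result adds gradients of the Cauchy loss $\frac12\log(\sigma^2+\|x-p\|^2)$ to a monotone operator.

**Theorem 2.2.** *Let $F_0$ be Lipschitz and $\mu$-strongly monotone, and let $p_1,\dots,p_n$ be distinct points. Then*

$$F(x)=F_0(x)+\sum_{i=1}^n\frac{x-p_i}{\sigma^2+\|x-p_i\|^2}$$

*is Lipschitz, is $\mu$-planar monotone, and satisfies (3) for some $c$ and $R$. For small $\sigma>0$, it has a nondegenerate solution within $\sigma/2$ of each $p_i$.*

The proof is in Appendix A. If $G$ is a small positive multiple of such an operator, then $G\circ(\mathrm{Id}-\rho G)^{-1}$ has Yosida regularization $G$. Hence planar $\rho$-negative comonotonicity is strictly weaker than (1) for every $\rho<1/L$.

With several attracting solutions, the distance to one of them cannot measure progress. The following theorem supplies a replacement.

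**Theorem 2.3 (hidden potential).** *Let $F$ be $L$-Lipschitz and $\mu$-planar monotone with $\mu>0$, and put $\kappa=1+L/\mu$. There are a locally Lipschitz function $V$ and a measurable field $W$ of skew-symmetric matrices such that, almost everywhere,*

$$\nabla V=(I+W)F,\qquad \|W\|\le L/\mu . \tag{4}$$

*Moreover, for all $x,g\in\mathbb R^d$, all $\gamma>0$ and every solution $x^*$,*

$$V(x-\gamma g)\le V(x)-\gamma\|g\|^2+\kappa\gamma\|g\|\Big(\|F(x)-g\|+\frac{L\gamma}{2}\|g\|\Big), \tag{5}$$

$$|V(x)-V(x^*)|\le\frac{\kappa L}{2}\|x-x^*\|^2 . \tag{6}$$

*Proof.* We assume here that $F$ is smooth. Appendix A removes this assumption.

Let $\varphi_t$ be the flow of $\dot x=-F(x)$, and put $M_t=\nabla\varphi_t(x)$ and $J_t=\nabla F(\varphi_t(x))$. Then

$$\dot M_t=-J_tM_t,\qquad F(\varphi_t(x))=M_tF(x).$$

The second identity holds because both sides solve $\dot w=-J_tw$ with the same initial value.

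*Step 1: the transported curl decays.* Fix orthonormal $u,v$ and let $X_t=M_t[u\ \ v]$. The parallelogram spanned by $M_tu$ and $M_tv$ has area $A_t=\det(X_t^\top X_t)^{1/2}$. If $\Pi_t$ is the orthogonal projection onto its plane, then

$$\frac{d}{dt}\log A_t=-\operatorname{Tr}(\Pi_tJ_t)\le-2\mu .$$

Consider the skew-symmetric matrix $C_t=M_t^\top(J_t^\top-J_t)M_t$. The value of a skew form is unchanged when one argument is replaced by its component orthogonal to the other. Therefore $|\langle C_tu,v\rangle|\le2LA_t$. The norm of a skew-symmetric matrix is attained on an orthonormal pair, so

$$\|C_t\|\le2Le^{-2\mu t}.$$

Thus $W_T=\int_0^TC_t\,dt$ converges, uniformly in $x$, to a continuous skew-symmetric field $W$ with $\|W\|\le L/\mu$.

*Step 2: the field $(I+W)F$ is a gradient.* Put $U_t(x)=M_t^\top F(\varphi_t(x))$. Differentiation gives

$$\partial_tU_t=-M_t^\top(J_t^\top+J_t)M_tF,\qquad \nabla\|F\circ\varphi_t\|^2=2M_t^\top J_t^\top M_tF .$$

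These two expressions sum to $C_tF$. Integrating over $[0,T]$ and using $U_0=F$, we obtain

$$(I+W_T)F=U_T+\nabla\int_0^T\|F\circ\varphi_t\|^2\,dt .$$

The Jacobian of $U_T$ is

$$\nabla U_T=M_T^\top J_TM_T+\sum_iF_i(\varphi_T)\nabla^2\varphi_{T,i}.$$

The sum is symmetric, so $\nabla U_T^\top-\nabla U_T=C_T$. By Stokes' theorem, the circulation of $(I+W_T)F$ around a triangle is at most $2Le^{-2\mu T}$ times its area in absolute value. Letting $T\to\infty$, the continuous field $(I+W)F$ has zero circulation around every triangle. It is therefore the gradient of a $C^1$ function $V$.

*Step 3: the inequalities.* Let $x_s=x-s\gamma g$. Since $\langle Wg,g\rangle=0$,

$$V(x-\gamma g)-V(x)=-\gamma\|g\|^2-\gamma\int_0^1\big\langle(I+W(x_s))(F(x_s)-g),g\big\rangle\,ds .$$

The bounds $\|I+W\|\le\kappa$ and $\|F(x_s)-g\|\le\|F(x)-g\|+Ls\gamma\|g\|$ give (5). Integrating $\|\nabla V(z)\|\le\kappa L\|z-x^*\|$ along the segment from $x^*$ to $x$ gives (6). ∎

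The function $V$ is used only in the analysis, and its gradient need not be Lipschitz. If instead $F=\nabla f$ is any $L$-Lipschitz gradient, then Step 3 gives (5) and (6) with $V=f$ and $\kappa=1$.

## 3. Proximal Point and Extragradient-Based Methods

**The strongly planar monotone case.** Each of the three methods moves along the value of $F$ at a point near $x^k$. One lemma covers all such schemes.

**Lemma 3.1.** *Let $F$ be $L$-Lipschitz and satisfy (3). Suppose that (5) and (6) hold for some $V$ and $\kappa\ge1$, and let $0<\gamma\le1/(20\kappa L)$. Let $x^{k+1}=x^k-\gamma F(y^k)$ for $k<N$, where*

$$\sum_{k<N}\|y^k-x^k\|^2\le4\gamma^2S,\qquad S:=\sum_{k<N}\|F(y^k)\|^2 . \tag{7}$$

*Then $S\le24\kappa LR^2/\gamma$ and $\operatorname{dist}(x^N,\mathcal B)\le3R$.*

*Proof.* Write $g^k=F(y^k)$ and fix a solution $x^*\in\mathcal B$. By (7) and Cauchy–Schwarz,

$$\sum_{k<N}\|g^k\|\,\|y^k-x^k\|\le2\gamma S .$$

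Summing (5) therefore gives

$$V(x^N)-V(x^0)\le-\gamma S\big(1-\tfrac52\kappa L\gamma\big)\le-\gamma S/2 .$$

Together with (6), this yields

$$\gamma S\le\kappa L\big(4R^2+\|x^N-x^*\|^2\big). \tag{8}$$

Next let $\Psi=\operatorname{dist}(\cdot,\mathcal B)^2$. Its gradient is $2$-Lipschitz, and (3) gives $\langle\nabla\Psi(y),F(y)\rangle\ge0$ for every $y$. Hence

$$\Psi(x^{k+1})\le\Psi(x^k)+2\gamma\|y^k-x^k\|\,\|g^k\|+\gamma^2\|g^k\|^2 .$$

It follows that $\Psi(x^N)\le5\gamma^2S$, and so $\|x^N-x^*\|^2\le8R^2+10\gamma^2S$. Substituting into (8) gives $\gamma S\le12\kappa LR^2+\gamma S/2$, which is the first claim. The second follows from $\Psi(x^N)\le120\kappa L\gamma R^2\le6R^2$. ∎

**Theorem 3.2.** *Let $F$ be $L$-Lipschitz and $\mu$-planar monotone with $\mu>0$, and let (3) hold. Put $\kappa=1+L/\mu$ and take $0<\gamma\le1/(20\kappa L)$. Then the iterates of PP, EG and OG satisfy, for all $N\ge1$,*

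$$\frac1N\sum_{k=0}^{N-1}\|F(x^k)\|^2\le\frac{30\kappa LR^2}{\gamma N}.$$

*If the solutions are isolated, then $x^k$ converges to one of them.*

*Proof.* We verify (7) for each method.

- For PP, which is well defined because $\gamma L<1$, take $y^k=x^{k+1}$. Then $\|y^k-x^k\|=\gamma\|F(y^k)\|$.
- For EG, take $y^k=\tilde x^k$. Then $\|y^k-x^k\|=\gamma\|F(x^k)\|\le\gamma\|F(y^k)\|/(1-\gamma L)$.
- For OG, take $y^k=\tilde x^k$. Then $y^0=x^0$, and $\|y^k-x^k\|=\gamma\|F(y^{k-1})\|$ for $k\ge1$.

Minkowski's inequality and (7) give

$$\sum_{k<N}\|F(x^k)\|^2\le(1+2\gamma L)^2S\le1.21\,S,$$

and Lemma 3.1 proves the bound. The iterates are bounded and their increments tend to zero. Their limit points thus form a connected set of solutions, which proves the last claim. ∎

In the monotone case, PP converges for every stepsize. Here the restriction $\gamma=\mathcal O(\mu/L^2)$ is necessary even for PP.

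**Theorem 3.3.** *There is an absolute constant $C$ with the following property. For all $\mu,\gamma>0$, some $\mu$-planar monotone operator on $\mathbb R^2$ satisfies (3), has Lipschitz constant at most $C(\mu+\sqrt{\mu/\gamma})$, and admits a periodic PP trajectory containing no solution.*

The example is given in Appendix B.

**The planar negative comonotone case.** We now drop strong planar monotonicity and allow $\rho>0$. The method is EG with $m$ extrapolation steps and an anchor of weight $\alpha$:

$$\begin{aligned}
&\tilde x^{k,0}=x^k,\qquad \tilde x^{k,j+1}=x^k-\rho F(\tilde x^{k,j}),\qquad \tilde x^k=\tilde x^{k,m},\\
&y^k=\tilde x^k+\rho F(\tilde x^k),\qquad x^{k+1}=x^k-\gamma\big(F(\tilde x^k)+\alpha(y^k-x^0)\big).
\end{aligned} \tag{9}$$

**Theorem 3.4.** *Let $F$ be $L$-Lipschitz and planar $\rho$-negative comonotone with $0\le\rho<1/L$, and let $F_\rho$ satisfy (3). For $0<\varepsilon\le L_\rho R$, set*

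$$\alpha=\frac{\varepsilon}{12R},\qquad \kappa=1+\frac{2L_\rho}{\alpha},\qquad \gamma=\frac1{40\kappa L_\rho},$$

*and let $m\ge1$ be the least integer with $5R(\rho L)^m\le\gamma\varepsilon$. Then (9) produces an $\varepsilon$-solution $\tilde x^k$ for some*

$$k=\mathcal O\big((L_\rho R/\varepsilon)^4\big).$$

*Each iteration uses $\mathcal O\big((1-\rho L)^{-1}\log(2L_\rho R/\varepsilon)\big)$ evaluations of $F$. One evaluation suffices when $\rho=0$.*

*Proof.* The operator $G=F_\rho+\alpha(\mathrm{Id}-x^0)$ is $\alpha$-planar monotone and $2L_\rho$-Lipschitz. It satisfies (3), because $\langle x-x^0,x-c\rangle\ge0$ when $\|x-c\|\ge R$. Since $F_\rho(y^k)=F(\tilde x^k)$, the update is $x^{k+1}=x^k-\gamma G(y^k)$.

The operator $F$ has a zero in $\mathcal B$. So whenever $\operatorname{dist}(x^k,\mathcal B)\le3R$, we have $\|F(x^k)\|\le5LR$ and

$$\|y^k-x^k\|=\|\tilde x^{k,m}-\tilde x^{k,m+1}\|\le(\rho L)^m\rho\|F(x^k)\|\le\gamma\varepsilon . \tag{10}$$

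Suppose that $\|G(y^k)\|>\varepsilon/2$ for all $k<N$. We claim that $\operatorname{dist}(x^j,\mathcal B)\le3R$ for all $j\le N$. This holds for $j=0$. If it holds for all indices below $j$, then (10) gives $\|y^k-x^k\|\le2\gamma\|G(y^k)\|$ for $k<j$. Lemma 3.1, applied to $G$ and the first $j$ steps, then proves it for $j$.

The same lemma now gives $N\varepsilon^2/4\le48\kappa L_\rho R^2/\gamma$. Hence the first index $k$ with $\|G(y^k)\|\le\varepsilon/2$ is $\mathcal O(\kappa^2L_\rho^2R^2/\varepsilon^2)$, as required. At this index, (10) gives $\|y^k-x^0\|\le5R+\gamma\varepsilon\le6R$. Therefore

$$\|F(\tilde x^k)\|\le\varepsilon/2+6\alpha R=\varepsilon .$$

The cost per iteration follows from the choice of $m$ and $\log(1/(\rho L))\ge1-\rho L$. ∎

**Noise and constraints.** The same potential handles two further settings. The proofs are in Appendix B.

**Theorem 3.5.**

1. *Under the assumptions of Theorem 3.2, let $x^{k+1}=x^k-\gamma g^k$. Suppose that, given the past, $g^k$ has mean $F(x^k)$ and variance at most $\sigma^2/b$, as for a batch of size $b$. Then*
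$$\frac1N\sum_{k<N}\mathbb E\|F(x^k)\|^2\le\frac{24\kappa LR^2}{\gamma N}+\frac{4\kappa^2\sigma^2}{b}.$$
2. *Let $F$ be $L$-Lipschitz and planar monotone, and let $\mathcal X\ni x^0$ be a closed convex set of diameter at most $R$. For $0<\varepsilon\le LR$, a point $z\in\mathcal X$ with $\operatorname{dist}(0,F(z)+N_{\mathcal X}(z))\le\varepsilon$ can be found with $\mathcal O((LR/\varepsilon)^8)$ evaluations and projections. Here $N_{\mathcal X}$ is the normal cone, and (3) is not needed.*

## 4. The Limit of Tractability

We now allow arbitrary randomized algorithms. A query at $x$ may reveal the germ of $F$ at $x$, including all derivatives that exist there.

**Theorem 4.1.** *For every $\eta\in(0,1]$ there are constants $L_\eta,\varepsilon_\eta>0$ such that the following holds for all $d\ge4$. Consider the $L_\eta$-Lipschitz operators on $\mathbb R^d$ that satisfy $F(x)=x$ for $\|x\|\ge2$ and whose Jacobian $J$ satisfies, almost everywhere, both*

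$$\lambda_1+(1+\eta)\lambda_2\ge\frac{\eta^2}{128},\qquad \lambda_1+\eta\lambda_3\ge0, \tag{11}$$

*and*

$$J=q\,(I-\Pi+P+E). \tag{12}$$

*In (12), $q\ge1$, $\Pi$ is an orthogonal projection of rank two, $P$ is symmetric positive semidefinite, and $\|E\|_*\le\eta$. All four may depend on the point.*

*Any algorithm that finds an $\varepsilon_\eta$-solution of every such operator with probability at least $1/2$ needs at least $\frac1{11}e^{\lfloor d/4\rfloor/256}-1$ queries.*

These operators satisfy (3) with $x^0=c=0$ and $R=2$.

*Proof sketch.* We modify the identity inside a thin tube around an exponentially long random curve that starts at the origin. A strong attraction toward the curve lets us drive the flow forward in the core of the tube and backward farther out. This moves all approximate solutions to the far end.

At distance $r$ from the curve, the attraction decays like $r^{-\theta}$, for a small $\theta>0$. The resulting negative eigenvalue is only $\theta$ times the transverse positive ones. A sawtooth shear then turns the two small eigenvalues into an almost opposite pair, which gives (11). The full proof is in Appendix C. ∎

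In particular, the next condition in the hierarchy, $\lambda_1+\lambda_2+\lambda_3>0$, is already exponentially hard. To rule out other relaxations, we formalize the class of assumptions under consideration.

A **Jacobian condition** is a sequence $\mathcal K=(\mathcal K_d)_{d\ge2}$ of nonempty sets $\mathcal K_d\subseteq\mathbb R^{d\times d}$ with two properties:

- If $J\in\mathcal K_d$, $t\ge0$ and $O$ is orthogonal, then $tOJO^\top\in\mathcal K_d$.
- For each $J\in\mathcal K_d$ there is $M>0$ such that $J\oplus MI_j\in\mathcal K_{d+j}$ for all $j\ge1$.

The second property allows us to append independent, sufficiently strongly convex coordinates.

Consider the $L$-Lipschitz operators that satisfy (3) and have $\nabla F\in\mathcal K_d$ almost everywhere. We call $\mathcal K$ *tractable* if their $\varepsilon$-solutions can be found with a number of evaluations polynomial in $LR/\varepsilon$ and independent of $d$. We call it *intractable* if $e^{\Omega(d)}$ queries are needed for some fixed $L,R,\varepsilon$.

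**Theorem 4.2 (dichotomy).** *Let $\mathcal K$ be a Jacobian condition.*

1. *Suppose that $\mathcal K$ is preserved by adding any monotone matrix, that is, any matrix with $\lambda_1\ge0$. Then $\mathcal K$ is tractable if all its matrices satisfy $\lambda_1+\lambda_2\ge0$. Otherwise it is intractable.*
2. *Suppose that $\mathcal K$ is closed under sums and contains all symmetric positive semidefinite matrices. Then $\mathcal K$ is tractable if all its matrices are symmetric, or if all its matrices satisfy $\lambda_1+\lambda_2\ge0$. Otherwise it is intractable.*

*Proof.* Theorem 3.4 with $\rho=0$ handles planar monotone operators. A Lipschitz operator with symmetric Jacobian is a gradient, so Lemma 3.1 applies to it with $\kappa=1$ and $y^k=x^k$.

In the remaining cases we find one $\eta>0$ such that, for all large $d$, the set $\mathcal K_d$ contains every Jacobian allowed in Theorem 4.1.

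*Part 1.* Suppose that $A\in\mathcal K_d$ and $\lambda_i(J)\ge\lambda_i(A)$ for all $i$. After an orthogonal conjugation of $A$, the matrix $J-A$ is monotone. Hence $J\in\mathcal K_d$.

By assumption and scaling, $\mathcal K$ contains a matrix with $\lambda_1=-1$ and $\lambda_2<1$. Appending coordinates gives constants $\beta\in[0,1)$ and $M\ge1$ and, for all large $d$, matrices $A_d\in\mathcal K_d$ with

$$\lambda_1(A_d)\le-1,\qquad\lambda_2(A_d)\le\beta,\qquad\lambda_d(A_d)\le M .$$

Choose $\eta$ with $\beta(1+\eta)\le1$ and $\eta M\le1$. If $J$ satisfies (11), put $t=\max\{-\lambda_1(J),0\}$. Then $\lambda_i(J)\ge\lambda_i(tA_d)$ for every $i$, so $J\in\mathcal K_d$.

*Part 2.* Each $\mathcal K_d$ is now a convex cone. Take a matrix in $\mathcal K$ with $\lambda_1+\lambda_2<0$. Rotate it so that its first two diagonal entries have negative sum, and append coordinates. Average over conjugation by coordinate sign changes and by the exchange of the first two coordinates. The result is diagonal, with two equal negative entries and all entries bounded independently of $d$. After adding a nonnegative diagonal matrix, scaling and rotating, we obtain

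$$I-\Pi-b_1\Pi\in\mathcal K_d\quad\text{for every orthogonal projection }\Pi\text{ of rank two}. \tag{13}$$

Next take a nonsymmetric matrix $A$ in $\mathcal K$, with $A_{12}\ne A_{21}$ after a permutation, and append coordinates. Average over conjugation by the quarter turns of the first two coordinates and the sign changes of the others. This leaves a diagonal matrix plus a fixed nonzero multiple of $e_1e_2^\top-e_2e_1^\top$. As before, we obtain

$$I+b_2(uv^\top-vu^\top)\in\mathcal K_d\quad\text{for all orthonormal }u,v. \tag{14}$$

The constants $b_1,b_2>0$ are the same for all large $d$.

Now let $J$ satisfy (12). The skew part of $E$ has the form

$$E_{\rm skew}=\sum_j\omega_j(u_jv_j^\top-v_ju_j^\top),$$

with orthonormal pairs $u_j,v_j$, weights $\omega_j\ge0$, and $\sum_j\omega_j\le\eta$. By (14), $E_{\rm skew}+(\eta/b_2)I\in\mathcal K_d$. The matrix $P+E_{\rm sym}+\eta I$ is positive semidefinite, so it also belongs to $\mathcal K_d$.

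Subtracting these two matrices from $J/q$ leaves

$$(1-\eta')(I-\Pi)-\eta'\Pi,\qquad\eta'=\eta(1+1/b_2).$$

By (13), this belongs to $\mathcal K_d$ once $\eta'\le b_1/(1+b_1)$. For such $\eta$ we conclude that $J\in\mathcal K_d$. ∎

## 5. Discussion

Dimension-free rates for variational inequalities do not require a convex solution set or a distinguished solution. Under the outward condition, nonnegative divergence along planes is enough, and Theorem 4.2 shows that it is the weakest tractable relaxation of its kind.

The classification concerns scale-invariant conditions on the Jacobian. It does not cover conditions stated relative to a solution, such as the weak Minty condition, or conditions that couple a parameter to $L$, such as $\rho L<1$. The hard instances are general operators, so the threshold within min-max problems remains open.

We do not claim that the exponent in Theorem 3.4 is optimal. On the negative comonotone subclass, the methods in Table 1 are faster. Determining the exact polynomial complexity of planar monotone problems, with and without constraints or noise, is a natural next question.

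## Appendix A. Missing Proofs and Details From Section 2

**Proof of Theorem 2.2.** Put $r=\|x-p_i\|$. The Jacobian of the $i$-th summand is symmetric. Its radial eigenvalue is $(\sigma^2-r^2)/(\sigma^2+r^2)^2$, and its other eigenvalues equal $1/(\sigma^2+r^2)$. These are bounded, and the two smallest sum to $2\sigma^2/(\sigma^2+r^2)^2>0$. Hence $F$ is Lipschitz and $\mu$-planar monotone.

Let $c$ be the zero of $F_0$, and choose $R$ so that $\mathcal B$ contains $x^0$ and all $p_i$. Then each term of $F$ satisfies (3).

On the ball $r\le\sigma/2$, the $i$-th summand is strongly monotone with modulus $12/(25\sigma^2)$. On the boundary of this ball, its outward component is $2/(5\sigma)$. The other terms and their Lipschitz constants stay bounded there as $\sigma\to0$. For small $\sigma$, the operator $F$ is therefore strongly monotone on the ball and points strictly outward on its boundary. It has an interior zero by Brouwer's theorem, and it is a local homeomorphism there by invariance of domain. ∎

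**Proof of Theorem 2.3 for Lipschitz operators.** Let $F_j$ be mollifications of $F$ that converge to $F$ uniformly. Each $F_j$ is smooth and $L$-Lipschitz. It satisfies (2), because (2) is linear in the Jacobian.

Let $V_j,W_j$ be given by the smooth case, normalized by $V_j(0)=0$. Since $\|\nabla V_j\|\le\kappa\|F_j\|$, a subsequence of $V_j$ converges locally uniformly to a locally Lipschitz function $V$. Along a further subsequence, $W_j$ converges weak-$*$ in $L^\infty$ to a skew-symmetric field $W$ with $\|W\|\le L/\mu$.

The identity in (4) passes to the limit in distributions, and (5) passes to the limit pointwise. Finally,

$$\|\nabla V_j(x)\|\le\kappa\big(L\|x-x^*\|+\|F_j(x^*)\|\big)$$

and $F_j(x^*)\to0$. Integrating along a segment and taking the limit gives (6). ∎

## Appendix B. Missing Proofs and Details From Section 3

**Proof of Theorem 3.3.** Identify $\mathbb R^2$ with $\mathbb C$, and put

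$$n=\Big\lceil\frac{4}{\min\{1,\sqrt{\mu\gamma}\}}\Big\rceil,\qquad\delta=\frac{2\pi}{n},\qquad\zeta=\frac{e^{i\delta}-1}{\gamma}.$$

Fix a smooth divergence-free field $w$ supported in $|z|\le1/4$, with $w(0)=1$. A rotated gradient of a suitable compactly supported function will do. Define

$$F(z)=(\mu+i\operatorname{Im}\zeta)z+(\operatorname{Re}\zeta-\mu)\sum_{p^n=1}p\,w\Big(\frac{\bar p\,(z-p)}{\delta}\Big).$$

The summands are divergence-free, so $\operatorname{div}F=2\mu$. Their supports are disjoint and lie in $|z|<2$, so (3) holds with $c=0$, $R=2$ and $x^0=1$.

We have $|\operatorname{Im}\zeta|\le\delta/\gamma$ and $|\operatorname{Re}\zeta|\le\delta^2/(2\gamma)$. The Lipschitz constant is therefore

$$\mathcal O(\mu+\mu/\delta+\delta/\gamma)=\mathcal O\big(\mu+\sqrt{\mu/\gamma}\big).$$

At each $n$-th root of unity, $F(p)=\zeta p\ne0$, and so $p+\gamma F(p)=e^{i\delta}p$. Thus $x^k=e^{-ik\delta}$ is a periodic PP trajectory. ∎

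**Proof of Theorem 3.5, part 1.** Let $S=\sum_{k<N}\mathbb E\|g^k\|^2$, which is finite by Lipschitz continuity and the variance bound. From (5) and Young's inequality,

$$V(x^{k+1})\le V(x^k)-\frac\gamma2\|g^k\|^2+\gamma\kappa^2\|g^k-F(x^k)\|^2 .$$

With $\Psi$ and $x^*$ as in Lemma 3.1, unbiasedness and (3) give $\mathbb E\Psi(x^N)\le\gamma^2S$. Hence $\mathbb E\|x^N-x^*\|^2\le8R^2+2\gamma^2S$. Summing the displayed inequality and using (6), we obtain

$$\gamma S\le\kappa L(12R^2+2\gamma^2S)+2\gamma\kappa^2N\sigma^2/b .$$

The claim follows from $2\kappa L\gamma\le1/2$ and $\mathbb E\|F(x^k)\|^2\le\mathbb E\|g^k\|^2$. ∎

**Proof of Theorem 3.5, part 2.** Put $\alpha=\varepsilon/(2R)$, $L'=2L$ and $\beta=\alpha/L'^2$. Define

$$G=F+\alpha(\mathrm{Id}-x^0),\qquad T=\operatorname{proj}_{\mathcal X}\circ(\mathrm{Id}-\beta G),\qquad H=\mathrm{Id}-T .$$

The projection is nonexpansive, so $\|\nabla T\,u\|\le\|(I-\beta\nabla G)u\|$ wherever both Jacobians exist. For orthonormal $u,v$, this gives

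$$\|\nabla T\,u\|^2+\|\nabla T\,v\|^2\le2-4\alpha\beta+2\beta^2L'^2=2-2\alpha^2/L'^2 .$$

Since $\langle\nabla T\,u,u\rangle\le(1+\|\nabla T\,u\|^2)/2$, the operator $H$ is $\alpha^2/(2L'^2)$-planar monotone. It is also $3$-Lipschitz. It satisfies (3) with $c=x^0$, because $\|T(x)-x^0\|\le R$.

By Theorem 3.2, EG applied to $H$ finds $x$ with $\|H(x)\|\le\beta\varepsilon/4$ in

$$\mathcal O\big((L'/\alpha)^4R^2/(\beta\varepsilon)^2\big)=\mathcal O\big((LR/\varepsilon)^8\big)$$

steps. For $z=T(x)$ we have $(x-z)/\beta-G(x)\in N_{\mathcal X}(z)$. Therefore

$$\operatorname{dist}(0,F(z)+N_{\mathcal X}(z))\le(1/\beta+L')\|x-z\|+\alpha R\le\varepsilon .\qquad∎$$

## Appendix C. Missing Proofs and Details From Section 4

This appendix proves Theorem 4.1. Suppose that the algorithm makes $Q-1$ queries. We regard its output as the $Q$-th query.

### C.1. The curve

Let $n=\lfloor d/4\rfloor$, and fix four mutually orthogonal $n$-dimensional subspaces of $\mathbb R^d$, indexed modulo $4$. For $1\le i\le4Q+3$, draw $v_i$ independently and uniformly from the unit sphere of subspace $i\bmod4$. Any four consecutive vectors are orthonormal. Call the sequence *good* if $|\langle v_i,v_j\rangle|\le1/2$ for all $i\ne j$.

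Let $w(t)=\frac2{\sqrt5}\sin^3(\pi t/4)$ on $[0,4]$, extended by zero, and let $\chi(t)=1-(1-t)_+^3$. Both functions are $C^2$. Define

$$\xi(t)=\chi(t)\sum_iw(t+4-i)\,v_i,\qquad0\le t\le4Q .$$

Only indices with $t<i<t+4$ contribute. The identity $\sum_{j=0}^3\sin^6(\phi+j\pi/4)=5/4$ gives $\|\xi(t)\|=\chi(t)$.

**Lemma C.1.** *There is an absolute constant $K\ge1$ such that, for every good sequence, the arclength parametrization $\Gamma:[0,\ell]\to\mathbb R^d$ of $\xi$ is $C^2$ and satisfies*

$$\Gamma(0)=0,\qquad\|\Gamma\|\le1,\qquad\langle\Gamma,\Gamma'\rangle\ge0,\qquad\|\Gamma''\|\le K,$$

$$\|\Gamma(s)-\Gamma(s')\|\ge\min\{|s-s'|,1\}/K .$$

*Proof.* The first three properties follow from $\|\xi\|=\chi$.

For the others, first consider the model curve on $[0,\infty)$ in which all $v_i$ are orthonormal vectors of a Hilbert space. Write it as $\xi=\chi u$, with $\|u\|=1$. The derivative $u'$ never vanishes, and $\chi'(0)>0$. Hence $\|\xi'\|^2=\chi'^2+\chi^2\|u'\|^2>0$.

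The model curve is injective. Indeed, the first nonzero coordinate of $u(t)$ has index $\lfloor t\rfloor+1$, and its value $w(3+t-\lfloor t\rfloor)$ determines $t-\lfloor t\rfloor$.

For $t\ge1$, replacing $t$ by $t+1$ only shifts coordinates. By compactness of $[0,6]$, the speed is therefore bounded above and below by positive absolute constants, and $\|\xi''\|$ is bounded. For the same reason, $\|\xi(t)-\xi(t')\|/|t-t'|$ is bounded below when $0<|t-t'|\le4$. When $|t-t'|\ge4$, the two points have disjoint supports and are at distance at least $1$.

Now take any good sequence. The norms of $\xi'$ and $\xi''$ are those of the model, because they involve at most four consecutive vectors. A difference $\xi(t)-\xi(t')$ involves at most two vectors from each subspace. Their Gram matrix is at least $I/2$, so distances shrink by at most a factor $\sqrt2$. Reparametrizing by arclength proves the lemma. ∎

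Set

$$a=\eta/16,\qquad\theta=a^2,\qquad r_1=\theta/(8K^3),$$

and let $r(x)$ be the distance from $x$ to the curve.

**Lemma C.2.** *On $\{r<2r_1\}$, the parameter $s(x)$ of the nearest point of the curve is unique and locally Lipschitz.*

*Proof.* Let $x,x'$ lie in this set with $\|x-x'\|\le r_1$. Let $s,s'$ be nearest parameters, and put $\Delta=\Gamma(s')-\Gamma(s)$. Then $\|\Delta\|\le5r_1<1/K$, so $|s-s'|\le K\|\Delta\|$.

Optimality of $s$ gives $\langle x-\Gamma(s),\Gamma'(s)\rangle(s'-s)\le0$. By Taylor's formula,

$$\langle x-\Gamma(s),\Delta\rangle\le r_1K|s-s'|^2 .$$

Adding the corresponding inequality for $x'$ yields

$$\|\Delta\|^2\le\|x-x'\|\,\|\Delta\|+2r_1K^3\|\Delta\|^2 .$$

Hence $|s-s'|\le2K\|x-x'\|$. Taking $x=x'$ gives uniqueness. ∎

Write $s=s(x)$, $\tau=\Gamma'(s)$, $y=x-\Gamma(s)$ and, for $r>0$, $\nu=y/r=\nabla r$. If $0<s<\ell$, then $y\perp\tau$. Differentiating this relation gives, almost everywhere on that set,

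$$\nabla s=b\tau,\qquad b=\frac1{1-\langle y,\Gamma''(s)\rangle},\qquad|b-1|\le\theta . \tag{15}$$

On the two *caps* $\{s=0\}$ and $\{s=\ell\}$, we have $\nabla s=0$ almost everywhere.

### C.2. The operator

For $0\le r\le r_1$, let

$$q(r)=\Big(\frac{r_1}{\max\{r,2r_0\}}\Big)^{1+\theta}.$$

Here $r_0\in(0,r_1/4)$ is chosen so that $r_0q(0)\ge5/a$. This is possible because $r_0q(0)=\frac{r_1}2\big(\frac{r_1}{2r_0}\big)^\theta\to\infty$ as $r_0\to0$.

Let $h_0$ equal $-2$ on $[0,r_0]$, equal $a(r_1-r)$ on $[2r_0,r_1]$, and be affine in between. Then $|h_0'|\le aq$. We replace $h_0$ by a continuous, piecewise $C^1$ sawtooth $h$ such that

$$|h'|=aq\ \text{ except at finitely many points},\qquad h(r_1)=0,\qquad|h-h_0|\le ar_1/16 .$$

To construct $h$, split $[0,r_1]$ into short intervals. On each, start at the value of $h_0$ and use slope $+aq$ followed by slope $-aq$. By the intermediate value theorem, the switching point can be chosen so that $h$ again equals $h_0$ at the right endpoint. Note that $|h|\le3$ everywhere and $|h|\le2ar_1$ on $[2r_0,r_1]$.

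Define

$$F(x)=\begin{cases}\Gamma(s)+q(r)\,y+h(r)\,\tau,&r\le r_1,\\ x,&r\ge r_1.\end{cases}$$

The two formulas agree at $r=r_1$. By Lemma C.2, $F$ is locally Lipschitz. Also, $F(x)=x$ for $\|x\|\ge2$. The functions $q$ and $h$ depend only on $\eta$.

**Lemma C.3.** *The operator $F$ satisfies (11) and (12), and it is $L_\eta$-Lipschitz with $L_\eta=2q(0)$.*

*Proof.* Outside the tube $\{r\le r_1\}$ we have $J=I$, which satisfies both conditions. Almost everywhere inside it,

$$J=qI-(q-1)\tau\nabla s^\top+rq'\nu\nu^\top+h'\tau\nu^\top+h\,\Gamma''\nabla s^\top .$$

Put $\beta_2=1+rq'/q$, so that $\beta_2\in\{1,-\theta\}$.

*Case $0<s<\ell$.* Let $\Pi=\tau\tau^\top+\nu\nu^\top$. By (15),

$$\frac Jq=I-\Pi+\beta_1\tau\tau^\top+\beta_2\nu\nu^\top\pm a\,\tau\nu^\top+\frac{hb}{q}\Gamma''\tau^\top,$$

where

$$\beta_1=\frac{1-(q-1)(b-1)}{q}\in[-\theta,1].$$

The last term of $J/q$ has rank at most one and norm at most $2K|h|/q$. This norm is at most $4Kar_1\le\theta$ for $r\ge2r_0$, and at most $6Kar_0/5\le\theta$ for $r\le2r_0$.

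Put the positive parts of the $\beta_1$ and $\beta_2$ terms into $P$. Then (12) holds with $\|E\|_*\le a+3\theta\le\eta$. Furthermore, the symmetric part of $J/q$ is at least

$$I-\Pi\pm\frac a2(\tau\nu^\top+\nu\tau^\top)-2\theta I .$$

Consequently,

$$\lambda_1\ge-q\big(\tfrac a2+2a^2\big),\qquad\lambda_2\ge q\big(\tfrac a2-2a^2\big),\qquad\lambda_3\ge q(1-2a^2).$$

Since $\eta=16a\le1$, we obtain

$$\lambda_1+(1+\eta)\lambda_2\ge4a^2(1-8a)q\ge2a^2=\eta^2/128 .$$

The same bounds give $\lambda_1+\eta\lambda_3\ge0$.

*Case of the caps.* Here

$$J/q=I-\nu\nu^\top+\beta_2\nu\nu^\top\pm a\,\tau\nu^\top .$$

Thus (12) holds for any rank-two projection $\Pi$ whose range contains $\nu$, with $P=\Pi-\nu\nu^\top+(\beta_2)_+\nu\nu^\top$. The symmetric part of $J/q$ is at least $I-\nu\nu^\top-2aI$. Hence $\lambda_1\ge-2aq$ and $\lambda_2\ge(1-2a)q$, which gives (11).

In both cases $\|J\|\le2q\le2q(0)$. A locally Lipschitz map on $\mathbb R^d$ with this almost-everywhere bound is $2q(0)$-Lipschitz. ∎

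**Lemma C.4.** *Let $\varepsilon_\eta=ar_1/17$. Every $\varepsilon_\eta$-solution lies within $r_1$ of the endpoint $\Gamma(\ell)$.*

*Proof.* The curve contains the origin, so $\|x\|\ge r(x)$. Outside the tube, this gives $\|F(x)\|\ge r_1$.

Now suppose that $r\le r_1$ and $s<\ell$. Then $\langle y,\tau\rangle\le0$, with equality if $s>0$. There are five cases.

1. If $r\le r_0$, then $\langle F,\tau\rangle\le1+h\le-1/2$.
2. If $r_0\le r\le2r_0$, then $\|F\|\ge r_0q(0)-1-3\ge1$.
3. If $r\ge2r_0$ and $s=0$, then $\Gamma(s)=0$ and $qr\ge r_1$. Hence $\|F\|\ge(1-2a)r_1$.
4. If $2r_0\le r\le7r_1/8$ and $s>0$, then $\langle F,\tau\rangle=\langle\Gamma,\tau\rangle+h\ge ar_1/16$.
5. If $r\ge7r_1/8$, then $\|F-x\|\le(q-1)r+|h|\le(\frac87-\frac78+2a)r_1\le r_1/2$. Hence $\|F\|\ge3r_1/8$.

In each case $\|F(x)\|>\varepsilon_\eta$. ∎

### C.3. Hiding the endpoint

We use the spherical cap bound (Ball, 1997, Lemma 2.2). If $v$ is uniform on the unit sphere of $\mathbb R^n$, $u$ is a unit vector and $0\le\delta<1$, then

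$$\Pr[\langle v,u\rangle\ge\delta]\le e^{-n\delta^2/2}.$$

A union bound shows that the sequence fails to be good with probability at most $(4Q+3)^2e^{-n/8}$.

For $k\le Q$, let $F^{(k)}$ be the operator built from $\xi|_{[0,4k]}$ if $v_1,\dots,v_{4k+3}$ is good, and let $F^{(k)}=\mathrm{Id}$ otherwise. It depends only on these vectors. The hard instance is $F^{(Q)}$. If the whole sequence is good and $x$ is farther than $r_1$ from $\xi([4k,4Q])$, then $F^{(k)}$ and $F^{(Q)}$ agree on a neighborhood of $x$.

Consider an auxiliary run in which the $k$-th query $z^k$ is answered using $F^{(k)}$. In this run, $z^k$ depends only on the algorithm's randomness and on $v_1,\dots,v_{4k-1}$. Define the event

$$\mathcal E_k=\big\{\|z^k\|\le2\ \text{ and }\ \langle z^k,v_i\rangle\ge1/4\text{ for some }i>4k\big\}.$$

By independence and the cap bound with $\delta=1/8$,

$$\Pr[\mathcal E_k]\le4Qe^{-n/128}.$$

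For $t\ge4k$, the point $\xi(t)$ is a unit vector and a nonnegative combination of at most four orthonormal vectors $v_i$ with $i>4k$. One of its coefficients is at least $1/2$. Thus $\mathcal E_k$ occurs whenever $z^k$ is within $r_1$ of $\xi([4k,4Q])$.

Suppose that the sequence is good and no $\mathcal E_k$ occurs. By induction on $k$, the auxiliary run coincides with the true run on $F^{(Q)}$. Its output $z^Q$ is farther than $r_1$ from the endpoint $\xi(4Q)$, so by Lemma C.4 it is not an $\varepsilon_\eta$-solution.

By Lemma C.3, every good sequence gives an admissible instance, on which the algorithm succeeds with probability at least $1/2$. Hence $\frac12\Pr[\text{good}]\le\sum_k\Pr[\mathcal E_k]$, and

$$\frac12\le4Q^2e^{-n/128}+(4Q+3)^2e^{-n/8}\le53\,Q^2e^{-n/128}.$$

It follows that $Q\ge e^{n/256}/11$, which proves Theorem 4.1. ∎
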